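\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Kummer-faithfulness and torsion of bounded degree\\ over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

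\begin{document}
\maketitle

\begin{abstract}
Ozeki characterized the Galois extensions of $p$-adic fields over which all abelian varieties have finite torsion, and asked for an analogue over global fields. We give one over every finitely generated field. For example, let $K$ be a Galois extension of $\Q$. If only finitely many roots of unity have degree at most $d$ over $K$ for each $d$, then the same holds for the torsion points of every semi-abelian variety, and for the torsion classes in \'etale cohomology of non-zero weight. This follows from a bound valid for all Galois extensions at once. In positive characteristic, Ozeki's characterization holds with the constant field in place of the residue field. Over $\Q$, Picard curves show that ``bounded degree'' cannot be replaced by ``rational over a given finite extension''.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether a variety can be recovered from its arithmetic fundamental group depends on the base field as much as on the variety. Many reconstruction arguments pass through the Kummer map of a semi-abelian variety. Mochizuki \cite{Moc15} singled out the fields over which this map is always injective, the {\it Kummer-faithful fields} (Definition \ref{def:KF}), and Hoshi \cite{Hos17} proved a form of the Grothendieck conjecture over them. For Galois extensions of the usual base fields, Kummer-faithfulness is a finiteness property of torsion points. The search for such fields thus leads to an older problem: over which infinite extensions do abelian varieties have finite torsion?

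For a Galois extension $K$ of a $p$-adic field, Ozeki \cite[Theorem 1.3]{Oze25} proved two criteria. First, Kummer-faithfulness of $K$ can be tested on roots of unity together with the $p$-primary torsion of abelian varieties with good reduction. Second, all abelian varieties over finite extensions of $K$ have finite torsion exactly when $K$ is Kummer-faithful and its residue field is finite. He asked for analogues over global fields, leaving even their form open.

Over global fields, a number of sufficient conditions are known. Ribet (appendix to \cite{KaLa81}) proved that abelian varieties have finite torsion over the maximal cyclotomic extension of a number field. This was extended to cohomology of odd degree by R\"ossler--Szamuely \cite{RoSz19}, and to Kummer extensions by Murotani--Ozeki \cite{MrOz25} and Lombardo--Szamuely \cite{LoSz25}. Abelian extensions were studied by Zarhin \cite{Zar99}. Two results apply to Galois extensions of a general shape. Ozeki--Taguchi \cite{OzTg22} deduced Kummer-faithfulness from a bound on ramification. Steklov \cite{Ste26} proved finiteness theorems for Galois extensions of finitely generated fields whose abelianized Galois group has finite exponent.

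In this paper we give necessary and sufficient conditions, and so answer Ozeki's question. The right replacement for finiteness of the residue field turns out to be condition (a) below. For a smooth projective scheme $X$ over an algebraic extension of a field $k$ of characteristic $p\ge 0$, we write
$$
H^i(X,r):=\bigoplus_{\ell\ne p}H^i_{\text{\'et}}(X_{\kb},\Q_\ell/\Z_\ell(r)).
$$

\begin{theorem}[A part of Theorem \ref{thm:northcott}]
\label{intro:main}
Let $k$ be a finitely generated field which contains no CM field, and $K$ a Galois extension of $k$. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] For every $d$, only finitely many roots of unity have degree at most $d$ over $K$.
\item[{\rm (b)}] For every $d$, every finite extension $L/K$ and every semi-abelian variety over $L$, only finitely many torsion points of order invertible in $k$ have degree at most $d$ over $L$.
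\item[{\rm (c)}] For every $d$, every finite extension $L/K$, every smooth projective $X/L$ and all $i\neq 2r$, only finitely many elements of $H^i(X,r)$ have at most $d$ conjugates over $L$.
\end{itemize}
\end{theorem}

The hypothesis on $k$ holds whenever $p>0$, and for every number field with a real place. For arbitrary $k$, Theorem \ref{thm:northcott} characterizes (c) by algebraic Hecke characters instead of roots of unity.

Behind Theorem \ref{intro:main} is a bound in which the constants do not depend on $K$, so that it has content for finite extensions too. Let $w_m(K)$ be the order of $H^0(K,\Q/\Z(m))$, a supernatural number which depends only on the cyclotomic part of $K$.

\begin{theorem}[Corollary of Theorem \ref{thm:bound}]
\label{intro:bound}
Let $k$ be a finitely generated field of characteristic zero which contains no CM field. Let $X$ be a smooth projective scheme over a finite extension $F$ of $k$, and let $i\ne 2r$. There is an integer $m\geq 1$ such that, for every Galois extension $K/k$, the order of each element of $H^i(X,r)^{G_{KF}}$ divides $w_m(K)^m$.
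\end{theorem}

This applies in particular to $A(KF)_{\tor}$ for an abelian variety $A/F$. For Kummer-faithfulness we obtain the following.

\begin{theorem}[Theorem \ref{thm:KF}]
\label{intro:KF}
Let $k$ be a finitely generated field of characteristic $p\geq 0$ which contains no CM field, and $K$ a perfect normal extension of $k$.
\begin{itemize}
\item[{\rm (1)}] $K$ is Kummer-faithful if and only if, for every finite extension $L/K$, the group $\mu_{\ell^\infty}(L)$ is finite for every prime $\ell$ and, when $p>0$, the group $A(L)[p^\infty]$ is finite for every abelian variety $A/L$.
\item[{\rm (2)}] Assume $p>0$. Then $K$ is Kummer-faithful with finite constant field if and only if $A(L)_{\tor}$ is finite for every finite extension $L/K$ and every abelian variety $A/L$.
\end{itemize}
\end{theorem}

One might expect Theorem \ref{intro:main} to remain true for the points rational over a fixed finite extension of $K$. It does not.

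\begin{theorem}[Section \ref{sec:picard}]
\label{intro:picard}
There is a Galois extension $K$ of $\Q$ such that every finite extension of $K$ contains only finitely many roots of unity, while $A(K)_{\tor}$ is infinite for some abelian threefold $A/K$.
\end{theorem}

In Section \ref{sec:composite} we also show that a composite of two Kummer-faithful Galois extensions of $\Q$ need not be Kummer-faithful. This was asked in \cite[Section 3.4]{OzTg22} and again in \cite{Asa26}.

Our method has two sources. Passing to the determinant of the invariants of a normal subgroup is the device of \cite[Section 2.2]{OzTg22}, where it is used with $\Q_\ell$-coefficients. Comparing characters modulo large primes with Hecke characters goes back to Serre \cite{Ser72}, and was carried out for determinants of subquotients of $A[\ell]$ by Larson--Vaintrob \cite{LaVa14}. We make this comparison modulo all prime powers, in all cohomological degrees, and over all finitely generated fields.

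We leave two points open. If $k$ contains a CM field, we characterize the cohomological finiteness but not Kummer-faithfulness itself. If $p>0$, we keep a condition on $p$-primary torsion, as \cite{Oze25} does.

\vspace{5mm}
\noindent
{\bf Notation.}
Throughout, $k$ is a field of characteristic $p\geq 0$, finitely generated over its prime field, and $\kb$ is an algebraic closure. The {\it constant field} of a field is the algebraic closure of the prime field in it; that of $k$ is denoted by $k_0$. For $k\subset F\subset \kb$ we put $G_F=\mathrm{Aut}(\kb/F)$. Normal extensions are algebraic and may be inseparable. CM fields are totally imaginary. Unless we say otherwise, $\ell$ is a prime different from $p$. We write $\chi_\ell$ for the $\ell$-adic cyclotomic character and $v_\ell$ for the valuation of $\Qb_\ell$ with $v_\ell(\ell)=1$. Frobenius elements are arithmetic. Smooth projective schemes need not be geometrically connected.

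\section{Kummer-faithful fields and algebraic characters}

In this section we reduce Kummer-faithfulness to a statement on torsion, and introduce the invariants which will bound that torsion. We follow the terminology of \cite{Oze25}.

\begin{definition}
\label{def:KF}
Let $K$ be a field, and let $L$ run over its finite extensions.

\noindent
(1) $K$ is {\it Kummer-faithful} if it is perfect and $\bigcap_{n>0}nB(L)=0$ for all semi-abelian varieties $B/L$.

\noindent
(2) $K$ is {\it stably $\mu_{\ell^\infty}$-finite} if all the groups $\mu_{\ell^\infty}(L)$ are finite, that is, if $\chi_\ell(G_K)$ is infinite.

\noindent
(3) $K$ is {\it semi-AV-tor-finite} (resp.\ {\it AV-tor-finite}) if $B(L)_{\tor}$ is finite for all semi-abelian (resp.\ abelian) varieties $B/L$.
\end{definition}

The next lemma is \cite[Proposition 2.4]{OzTg22} when $p=0$. We repeat the argument in order to allow inseparable extensions.

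\begin{lemma}
\label{lem:div}
A perfect normal extension $K$ of $k$ is Kummer-faithful if and only if $B(L)[\ell^\infty]$ is finite for all finite extensions $L/K$, all semi-abelian varieties $B/L$ and all primes $\ell$, including $\ell=p$.
\end{lemma}

\begin{proof}
An infinite subgroup of $(\Q_\ell/\Z_\ell)^n$ has a non-zero divisible subgroup, so the condition is necessary. Conversely, assume it. Then $B(L)_{\tor}$ has no non-zero divisible element. Let $P\in\bigcap_n nB(L)$. By compactness there are $P_n\in B(L)$ with $P_1=P$ and $mP_{mn}=P_n$. Choose a finite extension $F/k$ with $L=KF$ over which $B$ and $P$ are defined.

Since $L/F$ is normal, $gP_n-P_n$ is a divisible element of $B(L)_{\tor}$ for each $g\in G_F$, and so it is zero. If $n$ is invertible in $k$, then $P_n$ is separable over $F$, and therefore $P_n\in B(F)$. By the Mordell--Weil--Lang--N\'eron theorem, $B(F)$ is an extension of a finitely generated group by a subgroup of $(F'^\times)^s$ for some finite extension $F'/F$. Hence $B(F)$ is free modulo torsion, and $P$ is a torsion point. Then all $P_n$ are torsion points, and $P=0$.
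\end{proof}

\begin{definition}
\label{def:char}
An {\it algebraic character $\psi$ of $k_0$ of weight $w\in\Z$} is the following.

\noindent
(1) If $k_0$ is a number field, it is an algebraic Hecke character. Thus $\psi$ is a homomorphism from the fractional ideals prime to some modulus $\mathfrak m$ to $\Qb^\times$, and there are integers $n_\sigma$ such that $\psi((x))=\prod_{\sigma\colon k_0\to\Qb}\sigma(x)^{n_\sigma}$ for all totally positive $x\equiv1\bmod \mathfrak m$. The weight is defined by $|\psi(\fq)|=(N\fq)^{w/2}$.

\noindent
(2) If $k_0=\F_q$, it is a number $\psi\in\Qb^\times$ which is a unit away from $p$ and whose complex absolute values all equal $q^{w/2}$.

Each embedding $\iota\colon\Qb\to\Qb_\ell$ gives a continuous character $\psi_\iota\colon G_{k_0}\to\overline{\Z}_\ell^\times$. It sends $\Frob_\fq$ to $\iota\psi(\fq)$ for $\fq\nmid\ell\mathfrak m$ in case (1), and $\Frob_q$ to $\iota\psi$ in case (2). We also regard it as a character of $G_k$.
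\end{definition}

For a given $\ell$ there are only finitely many distinct $\psi_\iota$. For a closed subgroup $N$ of $G_k$, we put
$$
t_\ell(\psi,N):=\max_\iota\ \inf_{g\in N}v_\ell(\psi_\iota(g)-1)\in[0,\infty],
\qquad
w_\psi(N):=\prod_{\ell\neq p}\ell^{\lceil t_\ell(\psi,N)\rceil}.
$$
The latter is a supernatural number, and we call it {\it finite} if it is an integer. We write $w_\psi(K)$ for $w_\psi(G_K)$. Note that $w_\psi(N)$ divides $w_{\psi^a}(N)$ for $a\geq1$. If $p=0$ and $\psi$ is the $m$-th power of the norm, then $w_\psi(K)=w_m(K)$.

\begin{lemma}
\label{lem:w}
Assume that $k$ contains no CM field. Let $\psi$ be an algebraic character of $k_0$ of non-zero weight and $K$ an algebraic extension of $k$.
\begin{itemize}
\item[{\rm (1)}] If $p=0$, then $w_\psi(K)$ divides $w_m(K)$ for some $m\geq1$ depending only on $\psi$.
\item[{\rm (2)}] If $p>0$ and the constant field of $K$ is finite, then $w_\psi(K)$ is finite.
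\item[{\rm (3)}] If $K$ is stably $\mu_{\ell^\infty}$-finite, then $t_\ell(\psi,G_K)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As $k_0$ has no CM subfield, all $n_\sigma$ are equal to one integer $n$ by the theorem of Artin and Weil (see \cite[Chapter 0]{Sch88}). We have $n\neq0$ because the weight is $2n$. So there is $a\geq1$ with $\psi_\iota^a=\chi_\ell^{an}$ for all $\ell$ and $\iota$. Take $m=a|n|$.

(2) If $k_0=\F_q$ and the constant field of $K$ is $\F_{q^n}$, then $t_\ell(\psi,G_K)=\max_\iota v_\ell(\iota(\psi^n-1))$, and $\psi^n\ne1$.

(3) Suppose that some $\psi_\iota$ is trivial on $G_K$. If $p=0$, then $\chi_\ell^m(G_K)=1$ by (1). If $p>0$, the character $\psi_\iota$ of $G_{k_0}=\hat\Z$ has infinite image with an open pro-$\ell$ subgroup, so it is injective on the factor $\Z_\ell$. The image of $G_K$ in $\hat\Z$ then has trivial $\ell$-component. In both cases $\chi_\ell(G_K)$ is finite.
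\end{proof}

\section{A uniform bound for torsion in normal extensions}

The following theorem is the main technical result of the paper.

\begin{theorem}
\label{thm:bound}
Let $X$ be a smooth projective scheme over a finite extension $F$ of $k$, and let $i\neq2r$. There are a finite set $\Psi$ of algebraic characters of $k_0$ of non-zero weight and an integer $C\geq1$ with the following property. For every closed normal subgroup $N$ of $G_k$, the order of each element of $H^i(X,r)^{N\cap G_F}$ divides
$$
\Big(C\prod_{\psi\in\Psi}w_\psi(N)\Big)^{C}.
$$
\end{theorem}

\subsection{Two lemmas on lattices}

The invariants of $N$ in a torsion module need not be free over any $\Z/\ell^t$, so they have no determinant. The first lemma extracts a large free piece.

\begin{lemma}
\label{lem:free}
Let $T$ be a free $\Z_\ell$-module of rank $b$ with an action of a group $G$. Let $D$ be a $G$-stable subgroup of $T\otimes\Q_\ell/\Z_\ell$ containing an element of order $\ell^n>1$. Then, for some $t\geq n/b$, $D$ has a non-zero $G$-stable subgroup which is free over $\Z/\ell^t$.
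\end{lemma}

\begin{proof}
Write $D[\ell^n]\simeq\bigoplus_{j=1}^b\Z/\ell^{n_j}$ with $n=n_1\geq\dots\geq n_b\geq n_{b+1}:=0$. Choose $j$ such that $t:=n_j-n_{j+1}\geq n/b$. Then $(\ell^{n_{j+1}}D[\ell^n])[\ell^t]$ is $G$-stable and isomorphic to $(\Z/\ell^t)^j$.
\end{proof}

Let $\theta$ be a character with values in $(\Z/\ell^t)^\times$, $\eta$ one with values in $\overline\Z_\ell^\times$, and $0<s\leq t$ a real number. We write $\theta\equiv\eta\bmod\ell^s$ if $v_\ell(\theta(g)-\eta(g))\geq s$ for all $g$. This does not depend on the lift of $\theta(g)$ to $\Z_\ell$.

\begin{lemma}
\label{lem:approx}
Let $U$ be a finite free $\Z_\ell$-module with an action of a group $G$. Let $\eta_1,\dots,\eta_s$ be the one-dimensional Jordan--H\"older factors of $U\otimes\Qb_\ell$. There is $c\geq1$ with the following property. If $t>c$ and $G$ acts by a character $\theta$ on a free $\Z/\ell^t$-submodule of $U/\ell^t$ of rank one, then $\theta\equiv\eta_j\bmod\ell^{t/c}$ for some $j$.
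\end{lemma}

\begin{proof}
Let $R\subset\mathrm{End}(U)$ be the $\Z_\ell$-algebra spanned by the image of $G$. The finite-dimensional algebra $R\otimes\Qb_\ell$ acts faithfully on $U\otimes\Qb_\ell$, so each of its simple modules is a Jordan--H\"older factor. Hence the $\eta_j$ are all the $\Z_\ell$-algebra homomorphisms $R\to\Qb_\ell$. Let $\cO$ be the ring of integers of a finite extension of $\Q_\ell$ containing their values. Let $R'$ be the largest commutative quotient of $R\otimes\cO$, and $I_j$ the kernel of $\eta_j\colon R'\to\cO$. A prime ideal of $R'$ either contains $\ell$ or is one of the $I_j$. Therefore $(\ell I_1\cdots I_s)^m=0$ for some $m\geq1$.

The character $\theta$ extends to a surjection $R'\to\cO/\ell^t$. The inverse image of $\theta(I_j)$ in $\cO$ is an ideal; let $t_j\le t$ be its valuation. Then $m(1+t_1+\dots+t_s)\geq t$. If $t>2m$, it follows that $s\geq1$ and that $t_j\geq t/(2ms)$ for some $j$. Since $g-\eta_j(g)\in I_j$ for all $g\in G$, we have $\theta\equiv\eta_j\bmod\ell^{t_j}$.
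\end{proof}

\subsection{Determinant characters}

In this subsection $X$ is a smooth projective $k$-scheme and $i\ne 2r$. Let $T_\ell(X)$ be the quotient of $H^i_{\text{\'et}}(X_{\kb},\Z_\ell(r))$ by its torsion. Its rank $b$ is independent of $\ell$.

\begin{definition}
A {\it determinant character of $X$ of level $\ell^t$} is the character $\theta\colon G_k\to(\Z/\ell^t)^\times$ of $\det W$, where $W$ is a non-zero $G_k$-stable free $\Z/\ell^t$-submodule of $T_\ell(X)/\ell^t$.
\end{definition}

Such a $W$ is a direct summand as a $\Z/\ell^t$-module. So $\det W$ is a free submodule of rank one of $U_\ell/\ell^t$, where $U_\ell:=\bigoplus_{j=1}^b\bigwedge^jT_\ell(X)$.

We use the uniform form of the local monodromy theorem \cite[Proposition 6.3.2]{Ber97}. If $I$ is an inertia group at a discrete valuation of $k$, there is $e\geq1$ such that $g^e$ is unipotent on $T_\ell(X)$ for all $g\in I$ and all $\ell$ different from the residue characteristic. For such $\ell$ and any determinant character $\theta$, it follows that
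\begin{equation}
\label{eq:unip}
\theta^e(I)\ \text{is an $\ell$-group.}
\end{equation}

\begin{proposition}
\label{prop:det}
There are a finite set $\Psi$ of algebraic characters of $k_0$ of non-zero weight and integers $a,c\geq1$ with the following property. If $\theta$ is a determinant character of $X$ of level $\ell^t$ and $\max(\ell,t)>c$, then
$$
\theta^a\equiv\psi_\iota \bmod \ell^{t/c}
$$
for some $\psi\in\Psi$ and some $\iota\colon\Qb\to\Qb_\ell$.
\end{proposition}

\begin{proof}
Such a congruence survives when both sides are raised to a power. So we may treat finitely many cases separately and take a common multiple of the exponents $a$. We proceed in four steps.

{\bf Step 1.} Suppose that $k=\F_q$. By Deligne \cite{Del74}, the characteristic polynomial $P$ of $\Frob_q$ on $U_\ell$ has rational coefficients and is independent of $\ell$. Its roots are algebraic characters of weights $j(2r-i)$ with $1\leq j\leq b$. We have $P(\theta(\Frob_q))\equiv0\bmod\ell^t$. Hence, for any $\iota$, some root $\psi$ satisfies $v_\ell(\theta(\Frob_q)-\iota\psi)\geq t/\deg P$. As $\Frob_q$ generates $G_k$ topologically, this proves the assertion.

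{\bf Step 2.} Suppose that $k$ is a number field, and fix one prime $\ell$. By Faltings \cite{Fal88}, $U_\ell\otimes\Q_\ell$ is Hodge--Tate at the places above $\ell$. By the theorems of Tate and Serre \cite[Chapter III]{Ser98}, each one-dimensional factor of $U_\ell\otimes\Qb_\ell$ is therefore of the form $\psi_\iota$ for an algebraic character $\psi$. Its weight is non-zero by \cite{Del74}. Lemma \ref{lem:approx} now gives the assertion for this $\ell$.

{\bf Step 3.} Suppose that $k$ is a number field. By Step 2 we may discard finitely many primes. Thus ``$\ell$ is large'' will mean that $\ell$ exceeds a bound depending only on $X$, $i$ and $r$.

Let $\Sigma$ be a finite set of finite places outside which $X$ has good reduction. Choose an even $e$ such that \eqref{eq:unip} holds at every $v\in\Sigma$. By local class field theory $\theta(I_v)$ is a quotient of $\cO_{k_v}^\times$, so for $v\in\Sigma$ and large $\ell$ its order is prime to $\ell$. Hence $\theta^e$ is unramified at all places not above $\ell$, including the infinite ones.

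Let $v\mid\ell$. For large $\ell$ the field $k_v$ is unramified over $\Q_\ell$, and $\bigwedge^jT_\ell(X)$ is a lattice in a crystalline representation of $G_{k_v}$ \cite{Fal89}. Its Hodge--Tate weights lie in $[-B,B]$, where $B:=b(i+|r|)$, and we may assume $\ell>2B+2$. By \cite{FoLa82}, a Tate twist of the subquotient $\det W$ comes from a Fontaine--Laffaille module which is free of rank one over $\cO_{k_v}/\ell^t$. Its filtration is by direct summands and so has a single jump. Therefore
$$
\theta|_{I_v}=\chi_\ell^{h_v}\bmod \ell^t\quad\text{for an integer $h_v$ with $|h_v|\leq B$.}
$$

Fix $\iota\colon\Qb\to\Qb_\ell$. For $\sigma\colon k\to\Qb$, put $n_\sigma:=eh_v$, where $v$ is the place defined by $\iota\sigma$. The tuple $\bn=(n_\sigma)$ lies in a finite set independent of $\ell$, $t$ and $\theta$. Write $x^{\bn}:=\prod_\sigma\sigma(x)^{n_\sigma}$, and view $\theta^e$ as a character of the ideals prime to $\ell$. The reciprocity law gives
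\begin{equation}
\label{eq:rec}
\theta^e((x))\equiv\prod_{v\mid\ell}\mathrm{Nr}_{k_v/\Q_\ell}(x)^{eh_v}=\iota(x^{\bn})\bmod\ell^t
\end{equation}
for all $x\in k^\times$ prime to $\ell$.

Let $u$ run over a finite set of generators of $\cO_k^\times$. By \eqref{eq:rec}, $v_\ell(\iota(u^{\bn}-1))>0$. The numbers $u^{\bn}-1$ lie in a fixed finite set, so they vanish if $\ell$ is large. Let $h$ be the class number of $k$. We can now define an algebraic character by
$$
\psi_{\bn}(\mathfrak a):=x^{\bn},\quad\text{where }\mathfrak a^h=(x).
$$
By \eqref{eq:rec} and the Chebotarev density theorem, $\theta^{eh}\equiv(\psi_{\bn})_\iota\bmod\ell^t$. Only finitely many characters $\psi_{\bn}$ occur.

It remains to see that $\psi_{\bn}$ has non-zero weight. Fix a prime $\fq\notin\Sigma$. For $\fq\nmid\ell$, the characteristic polynomial of $\Frob_\fq$ on $U_\ell$ is rational and independent of $\ell$. As in Step 1, one of its roots $\alpha$ satisfies $v_\ell(\theta(\Frob_\fq)-\iota\alpha)>0$. Hence $v_\ell(\iota(\psi_{\bn}(\fq)-\alpha^{eh}))>0$. These differences also lie in a fixed finite set, so $\psi_{\bn}(\fq)=\alpha^{eh}$ for large $\ell$. Since $|\alpha|=(N\fq)^{j(2r-i)/2}\neq1$, the weight is non-zero.

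{\bf Step 4.} Let $k$ be arbitrary. Extend $X$ to a smooth projective family $\mathcal X\to S$, where $S$ is a smooth geometrically connected $k_0$-variety with function field $k$. Then $G_k$ acts on $T_\ell(X)$ through $\pi_1(S)$. We claim that there is $a\geq1$ such that, for every determinant character $\theta$, the power $\theta^a$ factors through $G_{k_0}$.

By Katz--Lang \cite[Theorems 1 and 2]{KaLa81}, the kernel of $\pi_1(S)^{\mathrm{ab}}\to G_{k_0}^{\mathrm{ab}}$ is finite if $p=0$ or if $S$ is proper. Otherwise it is the product of a finite group and a pro-$p$ group. So it remains to treat, when $p>0$, the $p$-primary component $\theta_p$ of $\theta$. To prove the claim we may replace $k$ by a finite extension. By \cite{dJ96}, we may thus assume that $S$ is open in a smooth projective variety $\overline S$. Choose $e$ such that \eqref{eq:unip} holds at each of the finitely many prime divisors in $\overline S\smallsetminus S$. Then $\theta_p^e$ is unramified at these divisors, and it factors through $\pi_1(\overline S)$ by purity. The claim follows from the proper case of the theorem of Katz--Lang.

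Return to the original $k$ and $S$. We may take $a$ even. Choose a closed point $s\in S$ with residue field $k_1$, and put $n:=[k_1:k_0]$. Let $Y$ be the fibre $\mathcal X_s$, regarded as a $k_0$-scheme. Then $T_\ell(Y)=\Ind_{G_{k_1}}^{G_{k_0}}T_\ell(X)$, where $G_{k_1}$ acts through $s_*\colon G_{k_1}\to\pi_1(S)$. If $\theta=\det W$, then $\theta':=\det\Ind\,W$ is a determinant character of $Y$ of the same level. Up to sign, $\theta'$ is the composite of $\theta\circ s_*$ with the transfer $G_{k_0}^{\mathrm{ab}}\to G_{k_1}^{\mathrm{ab}}$. The transfer followed by the natural map to $G_{k_0}^{\mathrm{ab}}$ is the $n$-th power. Since $\theta^a$ is a character of $G_{k_0}$, we get $\theta'^{\,a}=\theta^{an}$. The proposition for $Y$, proved in Steps 1--3, thus implies it for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If $p>0$, a suitable Frobenius twist of $X$ has the same cohomology and descends to the separable closure of $k$ in $F$. So we may assume that $F/k$ is separable. If we regard $X$ as a $k$-scheme, its cohomology becomes $\Ind_{G_F}^{G_k}H^i(X,r)$. By Mackey's formula, the $N$-invariants of this module contain a copy of $H^i(X,r)^{N\cap G_F}$. So we may assume $F=k$.

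We have exact sequences
$$
0\to T_\ell(X)\otimes\Q_\ell/\Z_\ell\to H^i_{\text{\'et}}(X_{\kb},\Q_\ell/\Z_\ell(r))\to H^{i+1}_{\text{\'et}}(X_{\kb},\Z_\ell(r))_{\tor}\to0 .
$$
By Gabber \cite{Gab83}, one integer $M\ge 1$ kills the groups on the right for all $\ell$. It therefore suffices to bound $D:=(T_\ell(X)\otimes\Q_\ell/\Z_\ell)^N$, which is $G_k$-stable because $N$ is normal.

Suppose that $D$ has an element of order $\ell^n>1$. Lemma \ref{lem:free} gives a determinant character $\theta$ of level $\ell^t$ with $t\geq n/b$ and $\theta(N)=1$. Take $\Psi$ and $c$ as in Proposition \ref{prop:det}. If $\max(\ell,t)\leq c$, then $\ell^n$ divides $(c!)^{bc}$. Otherwise $t_\ell(\psi,N)\geq t/c$ for some $\psi\in\Psi$, and $\ell^n$ divides $w_\psi(N)^{bc}$. Hence the order of each element of $H^i(X,r)^N$ divides $M(c!\prod_\psi w_\psi(N))^{bc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:bound}]
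Apply Theorem \ref{thm:bound} to $N=G_K$. If $m$ is sufficiently divisible, then each $w_\psi(K)$ with $\psi\in\Psi$ divides $w_m(K)$ by Lemma \ref{lem:w} (1). So does $C$, once $m$ kills $(\Z/C)^\times$. It remains to take $m\geq C(\#\Psi+1)$.
\end{proof}

\section{Criteria for finiteness and for Kummer-faithfulness}

We now deduce the criteria stated in the Introduction. For an abelian variety $A$ with dual $A^\vee$, the group $H^1(A^\vee,1)$ is the group of torsion points of $A$ of order invertible in $k$. For a point $X$, the group $H^0(X,1)$ is the group of roots of unity. So Theorem \ref{thm:bound} applies to abelian varieties and to split tori.

\subsection{Torsion of bounded degree}

\begin{theorem}
\label{thm:northcott}
Let $K$ be a normal extension of $k$. In the following conditions, $L$ runs over the finite extensions of $K$, $X$ over the smooth projective $L$-schemes, $(i,r)$ over the pairs with $i\neq2r$, and $d$ over the positive integers.
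\begin{itemize}
\item[{\rm (a)}] $w_\psi(K)$ is finite for every algebraic character $\psi$ of $k_0$ of non-zero weight.
\item[{\rm (b)}] $H^i(X,r)^{G_L}$ is finite.
\item[{\rm (c)}] Only finitely many elements of $H^i(X,r)$ have a $G_L$-orbit of size at most $d$.
\item[{\rm (d)}] On every semi-abelian variety over $L$, only finitely many torsion points of order invertible in $k$ have degree at most $d$ over $L$.
\item[{\rm (e)}] Only finitely many roots of unity have degree at most $d$ over $K$.
\end{itemize}
Then $(a)\Leftrightarrow(b)\Leftrightarrow(c)\Rightarrow(d)\Rightarrow(e)$. If $k$ contains no CM field, all five are equivalent. If $p>0$, they hold if and only if the constant field of $K$ is finite.
\end{theorem}

\begin{proof}
The implications $(c)\Rightarrow(b)$ and $(d)\Rightarrow(e)$ are trivial.

Assume (a). Given $L$ and $d$, put $e:=(d[L:K])!$. Let $N$ be the closed subgroup generated by the $g^e$ with $g\in G_K$. It is normal in $G_k$, and it lies in every open subgroup of $G_L$ of index at most $d$. Moreover $w_\psi(N)=w_{\psi^e}(K)$ is finite for every $\psi$ of non-zero weight. Descend $X$ to a finite extension of $k$ inside $L$. By Theorem \ref{thm:bound}, $H^i(X,r)^N$ has finite exponent, and so it is finite. This gives (c). For (d) we may enlarge $L$ so that the toric part splits. The $N$-invariant torsion of order invertible in $k$ is finite on the torus and on the abelian quotient. Hence it is finite on the semi-abelian variety.

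Suppose $p>0$. Each of (b) and (e) implies that $K$ contains only finitely many roots of unity, that is, that its constant field is finite. This implies (a) by Lemma \ref{lem:w} (2), and the theorem follows in this case.

Suppose $p=0$. We show $(b)\Rightarrow(a)$. Let $\psi$ have non-zero weight. By \cite[Chapter 1, Theorem 4.1]{Sch88}, there are a smooth projective $X/k_0$ and integers $i,r$ such that every $\psi_\iota$ is a subrepresentation of $H^i_{\text{\'et}}(X_{\Qb},\Qb_\ell(r))$. Comparing weights gives $i\neq 2r$. If $t_\ell(\psi,G_K)=\infty$, then $T_\ell(X)^{G_K}\neq0$, which contradicts (b). If $t_\ell(\psi,G_K)>0$, we reduce a primitive eigenvector in $T_\ell(X)\otimes\overline\Z_\ell$ and find $(T_\ell(X)/\ell)^{G_K}\neq0$. By (b) this happens for only finitely many $\ell$. So $w_\psi(K)$ is finite.

Finally, suppose that $p=0$, that $k$ contains no CM field and that (e) holds. If $\ell^t$ divides $w_m(K)$, then $\mathrm{Gal}(K(\mu_{\ell^t})/K)$ is a subgroup of $(\Z/\ell^t)^\times$ killed by $m$, so it has order at most $2m$. By (e) there are only finitely many such $\ell^t$. Thus every $w_m(K)$ is finite, and (a) follows from Lemma \ref{lem:w} (1).
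\end{proof}

\begin{remark}
(1) If $\mathrm{Gal}(K/k)^{\mathrm{ab}}$ is killed by $e$, then $w_\psi(K)$ divides $w_{\psi^e}(k)$, which is finite. So the fields of \cite{Ste26} satisfy (a).

(2) The hypothesis on CM fields cannot be dropped. Let $E$ be an elliptic curve over $k=\Q(\sqrt{-1})$ with complex multiplication by $\cO_k$. Let $\lambda$ be a split prime with good reduction at $\lambda$ and $\bar\lambda$, and put $K=k(E[\lambda^\infty])$. Then $K/k$ is unramified at $\bar\lambda$ and at almost all primes, and it is finitely ramified away from $\lambda$. So $K\cap\Q^{\mathrm{ab}}$ is a number field and (e) holds, but (d) fails.
\end{remark}

\subsection{Kummer-faithfulness}

\begin{theorem}
\label{thm:KF}
Assume that $k$ contains no CM field, and let $K$ be a perfect normal extension of $k$.
\begin{itemize}
\item[{\rm (1)}] The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $K$ is Kummer-faithful.
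\item[{\rm (b)}] $K$ is stably $\mu_{\ell^\infty}$-finite for every $\ell\ne p$ and, if $p>0$, the group $A(L)[p^\infty]$ is finite for every finite extension $L/K$ and every abelian variety $A/L$.
\end{itemize}
\item[{\rm (2)}] If $p>0$, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $K$ is Kummer-faithful with finite constant field.
\item[{\rm (b)}] $K$ is semi-AV-tor-finite.
\item[{\rm (c)}] $K$ is AV-tor-finite.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(1) Lemma \ref{lem:div} gives $(a)\Rightarrow(b)$. Assume (b). By Theorem \ref{thm:bound} and Lemma \ref{lem:w} (3), $A(L)[\ell^\infty]$ is finite for all $\ell\neq p$, all finite extensions $L/K$ and all abelian varieties $A/L$. So every primary part of the torsion is finite on abelian varieties and on tori, and hence on semi-abelian varieties. Lemma \ref{lem:div} gives (a).

(2) Assume (a). The prime-to-$p$ torsion is finite by Theorem \ref{thm:northcott}, and the $p$-primary torsion is finite by Lemma \ref{lem:div}. This gives (b), and $(b)\Rightarrow(c)$ is trivial. Assume (c). An elliptic curve over $\F_p$ has infinitely many points, all torsion, over any infinite algebraic extension of $\F_p$. So the constant field of $K$ is finite, and $K$ is Kummer-faithful by (1).
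\end{proof}

\begin{remark}
(1) Let $p=0$, let $k$ contain no CM field, and let $\sigma=(\sigma_1,\dots,\sigma_e)\in G_k^e$. The largest Galois extension $\kb[\sigma]$ of $k$ fixed by $\sigma$ is Kummer-faithful for almost all $\sigma$ \cite[Theorem 5.3]{AsTg24}. By Theorem \ref{thm:KF}, the exceptions are exactly the $\sigma$ for which, for some $\ell$, every $\chi_\ell(\sigma_j)$ is a root of unity.

(2) The condition at $p$ is needed. Let $E$ be a non-isotrivial elliptic curve over $k=\F_p(x)$, and $K$ the perfect closure of $k(E(\kb)[p^\infty])$. By Igusa's theorem the geometric monodromy on $E(\kb)[p^\infty]$ is open in $\Z_p^\times$. So $K$ has finite constant field, but it is not Kummer-faithful.
\end{remark}

One half of Ozeki's second criterion holds over every number field.

\begin{corollary}
Let $K$ be a Kummer-faithful Galois extension of a number field $k$. If $K$ has finite residue field at one finite place, then $K$ is semi-AV-tor-finite.
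\end{corollary}

\begin{proof}
By hypothesis there are a prime $\fq$ of $k$, an integer $f\geq1$ and an element $g\in G_K$ which lies in a decomposition group at $\fq$ and induces $\Frob_\fq^f$. Let $\psi$ have non-zero weight, and let $\psi'$ be a positive power of $\psi$ with modulus prime to $\fq$. For $\fq\nmid\ell$ we have $\psi'_\iota(g)=\iota\psi'(\fq)^f$, and $\psi'(\fq)^f\neq1$. So only finitely many primes divide $w_\psi(K)$. By Theorem \ref{thm:bound}, only finitely many primary parts of the torsion of a semi-abelian variety over a finite extension of $K$ are non-zero. Each of them is finite by Lemma \ref{lem:div}.
\end{proof}

\section{Examples over the rational numbers}

\subsection{Division fields of Picard curves}
\label{sec:picard}

We prove Theorem \ref{intro:picard}. The idea is to adjoin an isotropic half of $A[\ell]$ whose conjugates, through their determinants, detect the cube of the cyclotomic character but not the character itself.

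Put $F=\Q(\zeta_3)$ and $\cO=\Z[\zeta_3]$. For a monic separable quartic $f\in F[x]$, let $J_f$ be the Jacobian of the genus three curve $y^3=f(x)$. The ring $\cO$ acts on $J_f$ through $y\mapsto\zeta_3y$. The regular differentials are spanned by $dx/y$, $dx/y^2$ and $x\,dx/y^2$. So the inclusion $\cO\to F$ and its conjugate occur in $\mathrm{Lie}\,J_f$ with multiplicities $a$ and $3-a$, where $a\in\{1,2\}$ is independent of $f$. For each prime $\ell\equiv1\bmod3$ we fix a factorization $\ell\cO=\lambda\bar\lambda$, and we put
$$
W_\ell:=J_f[\lambda],\qquad W'_\ell:=J_{\bar f}[\bar\lambda].
$$
These are three-dimensional over $\F_\ell$, and complex conjugation exchanges them.

\begin{lemma}
\label{lem:big}
There is an $f$ such that, for all large $\ell\equiv1\bmod3$, the image of $G_F$ in $GL(W_\ell)\times GL(W'_\ell)$ contains $SL(W_\ell)\times SL(W'_\ell)$.
\end{lemma}

\begin{proof}
We use twice that a group generated by elements of order $\ell$ has no proper subgroup of index less than $\ell$.

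Let $U$ be the $F$-variety of monic separable quartics and $\mathcal J\to U$ the family of Jacobians. For $\ell\geq5$, the geometric monodromy modulo $\ell$ on a component of the moduli stack of cyclic trigonal curves of genus three contains $SU_3(\cO/\ell)$ \cite{AcPr07}. Since $U$ dominates such a component, its geometric fundamental group has image of finite index in that of the component. So the same holds for $\mathcal J$ if $\ell$ is large. For $\ell\equiv1\bmod3$, the group $SU_3(\cO/\ell)$ maps isomorphically onto the special linear groups of $\mathcal J[\lambda]$ and of $\mathcal J[\bar\lambda]$.

The Weil restriction of $\mathcal J\to U$ to $\Q$ is an abelian scheme over an open subset $S$ of an affine space. Over $F$ it becomes $\mathcal J\times\mathcal J\to U\times U$, and a point $f\in S(\Q)=U(F)$ becomes $(f,\bar f)$. By Hilbert's irreducibility theorem \cite[Section 10.6]{Ser97}, there is an $f$ whose $2$-adic Galois image equals the image of $\pi_1(S)$. By Cadoret \cite{Cad15}, a fibre of an abelian scheme whose $\ell$-adic image is open in the generic one for a single $\ell$ has adelic image open in the generic adelic image. Hence the image of $G_F$ modulo $\ell$ meets $SU_3(\cO/\ell)^2$ in a subgroup of bounded index, and so contains it for large $\ell$.
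\end{proof}

Fix such an $f$. Let $\Sigma$ be the infinite set of primes $\ell\equiv1\bmod3$ which satisfy the conclusion of Lemma \ref{lem:big} and above which $J_f$ and $J_{\bar f}$ have good reduction. For $\ell\in\Sigma$, let $N_\ell$ be the closed normal subgroup of $G_F$ generated by the inertia groups above $\ell$.

\begin{lemma}
\label{lem:gl}
For each $\ell\in\Sigma$, some $g_\ell\in N_\ell$ acts trivially on $W_\ell$ and $W'_\ell$ and non-trivially on $\mu_\ell$.
\end{lemma}

\begin{proof}
Let $\chi$ be the cyclotomic character modulo $\ell$. On the Tate module of an $\ell$-divisible group of dimension $n$ over $\Z_\ell$, inertia has determinant $\chi_\ell^n$ \cite[Th\'eor\`eme 4.2.1]{Ray74}. We apply this to $J_f[\lambda^\infty]$ and $J_{\bar f}[\bar\lambda^\infty]$, and find
\begin{equation}
\label{eq:det}
(\det W_\ell,\det W'_\ell)=
\begin{cases}
(\chi^a,\chi^{3-a})&\text{on }I_\lambda,\\
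(\chi^{3-a},\chi^{a})&\text{on }I_{\bar\lambda}.
\end{cases}
\end{equation}
Both inertia groups map onto $\F_\ell^\times$ under $\chi$. Since $3\mid\ell-1$, each of these determinants takes values which are not cubes. So $N_\ell$ acts by scalars on neither $W_\ell$ nor $W'_\ell$.

Let $\Gamma$ be the image of $N_\ell$ in $GL(W_\ell)\times GL(W'_\ell)\times\F_\ell^\times$, the last component being $\chi$. The image of $G_F$ normalizes $\Gamma$. It contains $SL(W_\ell)\times SL(W'_\ell)\times1$, by Lemma \ref{lem:big} and because $SL_3(\F_\ell)$ is perfect. Take $\gamma\in\Gamma$ which is not scalar on $W_\ell$. The commutators $[\gamma,x]$ with $x\in SL(W_\ell)$ lie in $\Gamma\cap SL(W_\ell)$. They are not all central, for otherwise $x\mapsto[\gamma,x]$ would be a non-trivial homomorphism from a perfect group to an abelian group. Every proper normal subgroup of $SL_3(\F_\ell)$ is central, so $\Gamma\supset SL(W_\ell)$. In the same way $\Gamma\supset SL(W'_\ell)$.

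Let $\omega\in\F_\ell^\times$ have order three. Choose $\tau_1\in I_\lambda$ and $\tau_2\in I_{\bar\lambda}$ with $\chi(\tau_1)=\chi(\tau_2)=\omega$. By \eqref{eq:det}, the element $\tau_1\tau_2$ has determinant $\omega^3=1$ on $W_\ell$ and on $W'_\ell$, while $\chi(\tau_1\tau_2)=\omega^2$. Hence $(1,1,\omega^2)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:picard}]
Let $K$ be the composite of the fields $F(W_\ell,W'_\ell)$ with $\ell\in\Sigma$. It is Galois over $\Q$, and $J_f(K)_{\tor}$ is infinite. Every finite extension of $K$ lies in $KM$ for a finite Galois extension $M/\Q$ containing $F$. We show that $KM$ has only finitely many roots of unity.

Let $q$ be an odd prime which is unramified in $M$ and above which both Jacobians have good reduction. If $q\notin\Sigma$, then $KM$ is unramified at $q$, so $\mu_q\not\subset KM$. If $q\in\Sigma$, then $N_q$ fixes $M$ and all $W_\ell$ and $W'_\ell$ with $\ell\neq q$. So $g_q$ fixes $KM$, and again $\mu_q\not\subset KM$.

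It remains to see that $\mu_{q^\infty}\not\subset KM$ for every prime $q$. By the semistable reduction theorem, an open subgroup of the inertia group at $q$ acts unipotently on $W_\ell$ and $W'_\ell$ for all $\ell\neq q$. So the wild inertia group at $q$ has finite image in $\mathrm{Gal}(KM/\Q)$, whereas its action on $\mu_{q^\infty}$ has infinite image.
\end{proof}

\begin{remark}
The field $K$ is Kummer-faithful by Theorem \ref{thm:KF}. Its subfield $K\cap\Q^{\mathrm{ab}}$ is semi-AV-tor-finite, by Ribet's theorem and the proof above. So semi-AV-tor-finiteness of a Galois extension of $\Q$ is not determined by its maximal abelian subextension, in contrast with the conditions of Theorems \ref{thm:northcott} and \ref{thm:KF}.
\end{remark}

\subsection{Composites of Kummer-faithful fields}
\label{sec:composite}

\begin{proposition}
There are Kummer-faithful abelian extensions $K_1$ and $K_2$ of $\Q$ such that $K_1K_2$ is not Kummer-faithful.
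\end{proposition}

\begin{proof}
Fix an odd prime $\ell$ and distinct primes $q_n\equiv1\bmod\ell^n$ for $n\geq1$. Let $\alpha_n$ and $\beta_n$ be Dirichlet characters of order $\ell^n$, of conductors $q_n$ and $\ell^{n+1}$ respectively. Let $K_1$ be the field cut out by all the $\alpha_n$, and $K_2$ the field cut out by all the $\alpha_n\beta_n$.

If a finite product $\prod_n(\alpha_n\beta_n)^{c_n}$ is unramified at every $q_n$, then $\ell^n\mid c_n$ for all $n$, so the product is trivial. Thus $K_2\cap\Q(\mu_{\ell^\infty})=\Q$, and the same holds for $K_1$. Both fields are pro-$\ell$ over $\Q$, so they meet $\Q(\mu_{q^\infty})$ in a number field for every prime $q\neq\ell$. By Theorem \ref{thm:KF}, both are Kummer-faithful. Their composite contains the cyclotomic $\Z_\ell$-extension, so it is not.
\end{proof}

The field $K_2$ is infinitely ramified at $\ell$. Finite ramification is therefore not necessary for an abelian extension of $\Q$ to be Kummer-faithful, contrary to the implication $(5)\Rightarrow(1)$ of Proposition 3.5 in the arXiv version of \cite{OzTg22}.

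\begin{question}
Which Galois extensions of a CM field are Kummer-faithful? Which $\Z_p$-extensions of a global function field of characteristic $p$ have Kummer-faithful perfect closure?
\end{question}

\end{document}
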